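\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{{\rm id}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Transitive factorizations supported on cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

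\begin{document}

\begin{abstract}
We count the transitive factorizations into transpositions supported on a cograph, for every cycle type of the product and every length. The answer is a positive formula in terms of \emph{tours}, which are certain sequences of swaps of tokens placed on the vertices. It implies the conjecture of Li and Liu that $(2n-2)!/n!$ divides the number of minimal transitive factorizations of the identity supported on a cograph with $n$ vertices, and it shows that the same holds for every length. We also disprove the converse of the conjecture, characterize cographs by the shape of their factorization series, and prove three closed formulas conjectured by Li and Liu.
\end{abstract}
\maketitle

\section{Introduction}

The enumeration of transitive factorizations of permutations into transpositions goes back to the work of Hurwitz~\cite{Hurwitz} on branched covers of the sphere. His formula for the factorizations of minimal length, reproved by Goulden and Jackson~\cite{GJ97}, gives $n^{n-3}(2n-2)!$ for the identity of $S_n$. For an $n$-cycle it gives $n^{n-2}$, which D\'enes~\cite{Denes} explained by means of labeled trees.

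Much less is known when the factorizations must be \emph{supported} on a graph $G$, meaning that every factor is an edge of $G$. For a partition $\mu$ of $n$, let $\N_{\mu,k}(G)$ be the number of transitive factorizations of length $k$ supported on $G$ whose product has cycle type $\mu$. The least possible length is $r(\mu)=n+\ell(\mu)-2$, and we abbreviate $\N_\mu(G)=\N_{\mu,r(\mu)}(G)$. We write $\id$ for the cycle type $1^n$. For the star, a theorem of Irving and Rattan~\cite{IR}, which extends work of Pak~\cite{Pak}, gives
\[
\N_\mu(K_{1,n-1})=\frac{r(\mu)!}{\aut(\mu)},\qquad\text{so that}\qquad \N_{\id}(K_{1,n-1})=\frac{(2n-2)!}{n!}.
\]
Here $\aut(\mu)$ is the product of the factorials of the multiplicities of the parts of $\mu$. Goulden and Jackson~\cite{GJ09} treated star factorizations of every length. For an arbitrary graph, Burman and Zvonkine~\cite{BZ} settled the case $\mu=(n)$; see also \cite{CD}. Shapiro~\cite{Shapiro} recently expressed the number of short factorizations of the identity through subgraph counts.

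The closest predecessor of this paper is the work of Li and Liu~\cite{LL}. They wrote $\N_{\id}(G)$, for a quasi-threshold graph $G$, as $(2n-2)!/n!$ times a weighted count of trees. They conjectured that the resulting divisibility holds for all \emph{cographs}, the graphs with no induced four-vertex path \cite[Conjecture 5.2]{LL}. Our main result proves this conjecture, interprets the quotient combinatorially, and removes the restrictions on the cycle type and the length.

\begin{theorem}\label{thm:main}
Let $G$ be a cograph on $n$ vertices and $\mu$ a partition of $n$. Let $b_{\mu,k}(G)$ be the number of transitive tours of $G$ of type $\mu$ and length $k$. Then
\begin{equation}\label{eq:main}
\sum_{k\ge0}\N_{\mu,k}(G)\frac{t^k}{k!}
=\frac1{\aut(\mu)}\prod_i\frac{\sinh(\mu_it/2)}{\mu_i\sinh(t/2)}\cdot\sum_{k}b_{\mu,k}(G)\bigl(2\sinh(t/2)\bigr)^k.
\end{equation}
In particular:
\begin{enumerate}
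\item[(a)] $\N_\mu(G)=\N_\mu(K_{1,n-1})\cdot b_{\mu,r(\mu)}(G)$;
\item[(b)] $\N_{\id,k}(G)$ is divisible by $(2n-2)!/n!$ for every $k$.
\end{enumerate}
\end{theorem}

Tours are defined in Section~\ref{sec:tours}. Informally, we place tokens $1,\dots,n$ on the vertices and run through a fixed list containing each edge once in each direction. At the arc from $x$ to $y$ we are allowed to swap the two tokens if the one on $x$ is larger. A tour of type $\id$ is a run after which every token is back where it started. The sum on the right of \eqref{eq:main} is therefore finite.

Li and Liu also suggested, on the basis of computations, that the divisibility fails for every connected graph that is not a cograph. This turns out to be false.

\begin{theorem}\label{thm:converse}
Every graph is an induced subgraph of a connected graph $G$, on some number $n$ of vertices, for which $(2n-2)!/n!$ divides $\N_{\id}(G)$. There is a connected graph on six vertices that has this divisibility property and is not a cograph.
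\end{theorem}

Nevertheless, cographs are the right class. In Theorem~\ref{thm:char} we show that the numbers of all factorizations supported on $G$, transitive or not, obey formulas of the shape \eqref{eq:main} if and only if $G$ is a cograph.

To prove Theorem~\ref{thm:main}, we encode the factorizations supported on $G$ in a symmetric function and find its behavior under unions and joins. The characters of a certain positive braid in the Hecke algebra behave in the same way. Expanding this braid in the standard basis produces the tours, and the expansion respects connected components, which lets us pass to transitive factorizations. The conjecture alone has a much shorter proof, given in Proposition~\ref{prop:short}.

Section~\ref{sec:prelim} sets up notation and generating functions. Section~\ref{sec:hecke} contains the Hecke algebra computations, and Section~\ref{sec:tours} introduces tours and proves Theorem~\ref{thm:main}. Section~\ref{sec:converse} deals with the converse. In Section~\ref{sec:closed} we extend the tree formula of \cite{LL} to every length and prove the three closed formulas conjectured there. Section~\ref{sec:conclusion} lists some remaining questions.

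\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and states the earlier results that we use. It ends with a recursion for the factorizations supported on a cograph.

\subsection{Factorizations}

Graphs have vertex set $[n]=\{1,\dots,n\}$ unless we say otherwise, and any other set of $n$ integers is identified with $[n]$ in increasing order. Permutations are composed from right to left. We write $s_{ij}=(i\;j)$ and $s_i=s_{i,i+1}$.

\begin{definition}
A \emph{factorization} of length $|f|=k$ is a sequence $f=(\tau_1,\dots,\tau_k)$ of transpositions in $S_n$. Its \emph{type} is the cycle type of $\tau_1\cdots\tau_k$. Its \emph{components} are the connected components of the graph on $[n]$ with edges $\tau_1,\dots,\tau_k$, and it is \emph{transitive} if it has only one component.
\end{definition}

A transitive factorization of type $\mu$ has length at least $r(\mu)=n+\ell(\mu)-2$; see \cite{GJ97} or \cite[Corollary 2.14]{LL}. It is \emph{minimal} if equality holds. We let $\M_{\mu,k}(G)$ be the number of all factorizations of type $\mu$ and length $k$ supported on $G$, transitive or not.

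\subsection{Prior enumerative results}

Besides Hurwitz's formula $\N_{\id}(K_n)=n^{n-3}(2n-2)!$, we quote three theorems. None of them is needed for the proof of \eqref{eq:main}.

\begin{theorem}[Irving--Rattan \cite{IR}]\label{thm:IR}
A permutation in $S_n$ of cycle type $\mu$ has exactly $\frac{r(\mu)!}{n!}\prod_i\mu_i$ minimal transitive factorizations supported on $K_{1,n-1}$.
\end{theorem}

\begin{theorem}[Burman--Zvonkine \cite{BZ}]\label{thm:BZ}
If $G$ has Laplacian eigenvalues $0,\theta_1,\dots,\theta_{n-1}$, then
\[
\sum_k\M_{(n),k}(G)\frac{t^k}{k!}=\frac{e^{t|E(G)|}}{n}\prod_{j=1}^{n-1}\bigl(1-e^{-t\theta_j}\bigr).
\]
\end{theorem}

A \emph{quasi-threshold graph} is built from single vertices by taking disjoint unions and by adding a vertex adjacent to all the others. We always give the added vertex a larger label than the others. A \emph{floor diagram} $D$ on such a graph $G$ (compare \cite{FM}) is a finite multiset of edges of $G$, each with a positive integer weight $w(e)$, such that for every vertex $i$,
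\[
s(i):=1+\sum_{e=\{h,i\},\ h<i}w(e)-\sum_{e=\{i,j\},\ i<j}w(e)\ \ge 0 .
\]
Note that $\sum_i s(i)=n$. A floor diagram that is a spanning tree is called a \emph{factorization tree}.

\begin{theorem}[{Li--Liu \cite[Propositions 4.6 and 4.7, Theorem 4.8]{LL}}]\label{thm:LL}
The minimal transitive factorizations of the identity supported on a quasi-threshold graph $G$ fall into classes indexed by the factorization trees $T$ on $G$. The class of $T$ has
\[
\frac{(2n-2)!}{n!}\binom{n}{s(1),\dots,s(n)}\prod_{e\in T}w(e)
\]
members. For each $i$, every member has exactly $l(i)=\deg_T(i)+s(i)-1$ factors of the form $s_{hi}$ with $h<i$.
\end{theorem}

\subsection{Cographs}

We write $\overline G$ for the complement of $G$ and $G[B]$ for the subgraph induced on $B$. The \emph{join} $G_1*G_2$ is obtained from the disjoint union $G_1\sqcup G_2$ by adding all edges between $G_1$ and $G_2$.

\begin{definition}
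A \emph{cograph} is a single vertex, or a graph $G_1\sqcup G_2$ or $G_1*G_2$ where $G_1$ and $G_2$ are cographs.
\end{definition}

Cographs are closed under complementation, and they are exactly the graphs with no induced copy of the four-vertex path $P_4$ \cite{CLS}. In Sections~\ref{sec:hecke} and~\ref{sec:tours} we fix one construction of $G$ by unions and joins, and we label the vertices so that in each step those of $G_1$ are smaller than those of $G_2$. Every induced subgraph $G[B]$ inherits such a construction: discard the vertices outside $B$ and skip the steps in which one side has become empty.

\subsection{Generating functions}

We follow \cite{Macdonald} for the power sums $p_\mu$, the Schur functions $s_\lambda$ and the Hall inner product. In particular $\langle p_\mu,p_\mu\rangle=z_\mu=\aut(\mu)\prod_i\mu_i$. For any graph $G$, put
\[
Z_G=Z_G(t)=\sum_{\mu,k}\M_{\mu,k}(G)\,p_\mu\frac{t^k}{k!},\qquad
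Z^\circ_G=\sum_{\mu,k}\N_{\mu,k}(G)\,p_\mu\frac{t^k}{k!}.
\]
A factorization is a shuffle of transitive factorizations on its components. Hence
\begin{equation}\label{eq:exp}
Z_G=\sum_{\pi}\prod_{B\in\pi}Z^\circ_{G[B]},
\end{equation}
where $\pi$ runs over the set partitions of the vertex set. By induction on the number of vertices, these equations for $G$ and its induced subgraphs determine $Z_G^\circ$.

The \emph{content} of the box in row $i$ and column $j$ of a Young diagram is $j-i$. Let $c(\lambda)$ be the sum of the contents of the boxes of $\lambda$, and define a linear operator by $\nabla s_\lambda=e^{tc(\lambda)}s_\lambda$.

\begin{lemma}\label{lem:rec}
We have $Z_{K_1}=p_1$, and for arbitrary graphs,
\[
Z_{G_1\sqcup G_2}=Z_{G_1}Z_{G_2},\qquad Z_{\overline G}(t)=\nabla\bigl(Z_G(-t)\bigr),\qquad
Z_{G_1*G_2}=\nabla\bigl(\nabla^{-1}Z_{G_1}\cdot\nabla^{-1}Z_{G_2}\bigr).
\]
\end{lemma}

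\begin{proof}
The value $Z_{K_1}$ is clear, and the formula for unions follows from \eqref{eq:exp}. Let $A_G\in\Q[S_n]$ be the sum of the edges of $G$. Let $\ch$ be the linear map with $\ch(\sigma)=p_{\type(\sigma)}=\sum_\lambda\chi^\lambda(\sigma)s_\lambda$, so that $Z_G=\ch(e^{tA_G})$. The element $A_{K_n}$ is central and acts on the irreducible module $\lambda$ by the scalar $c(\lambda)$. Since $A_{\overline G}=A_{K_n}-A_G$, the formula for complements follows. The last formula follows from the other two, because $G_1*G_2$ is the complement of $\overline{G_1}\sqcup\overline{G_2}$.
\end{proof}

This is already enough for the conjecture of Li and Liu.

\begin{proposition}\label{prop:short}
If $G$ is a cograph on $n$ vertices, then $(2n-2)!/n!$ divides $\N_{\id}(G)$.
\end{proposition}

\begin{proof}
Put $q=e^t$. By Lemma~\ref{lem:rec}, the Schur coefficients of $Z_G$ lie in $\Z[q^{\pm1}]$ for every cograph. By \eqref{eq:exp} and induction, so do those of $Z_G^\circ$. Thus
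\[
P(q):=\langle Z_G^\circ,p_1^n\rangle=n!\sum_{k\ge2n-2}\N_{\id,k}(G)\frac{t^k}{k!}
\]
lies in $\Z[q^{\pm1}]$ and vanishes to order at least $2n-2$ at $q=1$. So $P(q)=(q-1)^{2n-2}R(q)$ with $R\in\Z[q^{\pm1}]$, and $n!\,\N_{\id}(G)/(2n-2)!=R(1)$ is an integer.
\end{proof}

\begin{remark}
Dividing by a power of $e^t-1$ is a device used for unrestricted reflection factorizations in \cite{Douvropoulos,DLM}. It applies here because $A_G$ has integer eigenvalues, a property studied in \cite{AAE}. A comment in the source file of \cite{LL} raises the possibility that this property is related to the conjecture.
\end{remark}

\section{Hecke algebras and factorizations}\label{sec:hecke}

The proof above gives no combinatorial meaning to the quotient. To find one, we express $Z_G$ through the characters of a positive braid. Throughout, we put
\[
v=e^{t/2},\qquad \xi_k=v^k-v^{-k},\qquad \xi=\xi_1=2\sinh(t/2),\qquad [k]_v=\xi_k/\xi .
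\]

\subsection{The Hecke algebra}

The Hecke algebra $\HH_n$ is the $\Q(v)$-algebra with basis $T_\sigma$, $\sigma\in S_n$, in which the generators $T_i=T_{s_i}$ act by
\begin{equation}\label{eq:mult}
T_\sigma T_i=\begin{cases}T_{\sigma s_i}&\text{if }\sigma(i)<\sigma(i+1),\\ T_{\sigma s_i}+\xi T_\sigma&\text{if }\sigma(i)>\sigma(i+1).\end{cases}
\end{equation}
Thus $T_\sigma T_\rho=T_{\sigma\rho}$ whenever the Coxeter lengths add. We write $h|_\sigma$ for the coefficient of $T_\sigma$ in $h$, and we regard $\HH_l\otimes\HH_m$ as a subalgebra of $\HH_{l+m}$. The following facts are standard; see \cite[Chapters 8--10]{GP} and \cite[Chapter 3]{Mathas}.

\begin{enumerate}
\item[(H1)] The algebra $\HH_n$ is split semisimple, with irreducible characters $\chi_v^\lambda$ for $\lambda\vdash n$. Restriction to and induction from $\HH_l\otimes\HH_m$ are given by the Littlewood--Richardson coefficients.
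\item[(H2)] The irreducible module $\lambda$ has a basis, indexed by standard tableaux, in which the Jucys--Murphy elements $L_k=\sum_{i<k}T_{s_{ik}}$ are diagonal. The eigenvalue of $L_k$ is $v^c[c]_v$, where $c$ is the content of the box containing $k$. If $\Delta_n$ is the basis element of the longest permutation, then $\Delta_n^2$ acts by the scalar $v^{2c(\lambda)}$.
\item[(H3)] The form $\varepsilon(h)=h|_{\id}$ satisfies $\varepsilon(hT_{\sigma^{-1}})=h|_\sigma$ and
\[
\varepsilon=\sum_{\lambda\vdash n}\frac{\chi_v^\lambda}{v^{c(\lambda)}\prod_{\square\in\lambda}[\operatorname{hook}(\square)]_v}.
\]
\end{enumerate}

Define $\ch_v(h)=\sum_\lambda\chi_v^\lambda(h)s_\lambda$. By (H1) and (H2),
\begin{equation}\label{eq:chv}
\ch_v(h_1\otimes h_2)=\ch_v(h_1)\ch_v(h_2),\qquad \ch_v(h\Delta_n^2)=\nabla\ch_v(h).
\end{equation}

\subsection{A trace formula}

Given $\mu\vdash n$, cut $[n]$ into consecutive intervals $I_1,I_2,\dots$ of sizes $\mu_1,\mu_2,\dots$, and let
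\[
\gamma_\mu=(1\ 2\ \cdots\ \mu_1)(\mu_1+1\ \cdots\ \mu_1+\mu_2)\cdots .
\]
Let $D_\mu$ be the set of $a\in S_n$ such that $a^{-1}(\max I_j)=\max a^{-1}(I_j)$ for all $j$. For $\mu=1^n$ we have $\gamma_\mu=\id$ and $D_\mu=S_n$.

The next formula is a dual form of the known relation between power sums and Jones's basis of the center of $\HH_n$; see \cite{Jones,FJ} and \cite[Lemma 11 and Theorem 12]{Lascoux}. We include a proof of the form that we need.

\begin{proposition}\label{prop:trace}
For all $h\in\HH_n$ and $\mu\vdash n$,
\[
\langle\ch_v(h),p_\mu\rangle=\prod_i[\mu_i]_v\cdot\sum_{a\in D_\mu}(T_ah)|_{\gamma_\mu a}.
\]
\end{proposition}

\begin{proof}
First let $\mu=(n)$, so that $D_\mu=S_{n-1}$ and $\gamma=\gamma_\mu=s_1\cdots s_{n-1}$. Since $\gamma$ is increasing on $[n-1]$, the lengths add in $\gamma a$ for $a\in S_{n-1}$. As $\varepsilon$ is a trace, (H3) gives
\[
\sum_{a\in S_{n-1}}(T_ah)|_{\gamma a}=\varepsilon(h\Gamma_n),\qquad\text{where}\quad\Gamma_n=\sum_{a\in S_{n-1}}T_{a^{-1}}T_{n-1}\cdots T_1T_a .
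\]

We claim that $\Gamma_n=L_n\cdots L_2$. This is clear for $n=1$. For $n\ge2$, each $a\in S_{n-1}$ is uniquely a product $a'd_i$ with $a'\in S_{n-2}$ and $d_i=s_{n-2}\cdots s_i$, where $1\le i\le n-1$ and $d_{n-1}=\id$. The lengths add in this product, and $T_{n-1}$ commutes with $\HH_{n-2}$. Therefore
\[
\Gamma_n=\sum_{i=1}^{n-1}T_{d_i^{-1}}T_{n-1}\Gamma_{n-1}T_{d_i}.
\]
By induction and (H2), $\Gamma_{n-1}$ acts by a scalar on each irreducible $\HH_{n-1}$-module, so it commutes with $T_{d_i}$. The claim follows because $T_{d_i^{-1}}T_{n-1}T_{d_i}=T_{s_{in}}$.

By (H2), $\Gamma_n$ acts on the module $\lambda$ by $v^{c(\lambda)}$ times the product of $[c]_v$ over the contents $c$ of all boxes except the first. This vanishes unless $\lambda$ is a hook. For $\lambda=(n-j,1^j)$ the product is $(-1)^j[n-j-1]_v!\,[j]_v!$, while the product over hook lengths in (H3) is $[n]_v\,[n-j-1]_v!\,[j]_v!$. Hence
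\[
[n]_v\,\varepsilon(h\Gamma_n)=\sum_{j=0}^{n-1}(-1)^j\chi_v^{(n-j,1^j)}(h)=\langle\ch_v(h),p_n\rangle .
\]

For general $\mu$, let $S_\mu$ be the Young subgroup preserving each $I_j$, and let $\HH_\mu=\bigotimes_j\HH_{\mu_j}$. Let $C$ be the set of permutations whose inverse is increasing on each $I_j$. Each $a\in S_n$ is uniquely a product $ud$ with $u\in S_\mu$ and $d\in C$, and then $T_a=T_uT_d$. Moreover $a\in D_\mu$ if and only if $u$ fixes every $\max I_j$. Write $T_dh=\sum_{d'\in C}h_{dd'}T_{d'}$ with $h_{dd'}\in\HH_\mu$. Then $(T_ah)|_{\gamma_\mu a}=(T_uh_{dd})|_{\gamma_\mu u}$.

By the case of one part, the right side of the proposition is therefore $\sum_{d\in C}\psi(h_{dd})$, where $\psi$ is the tensor product of the virtual characters $\langle\ch_v(\cdot),p_{\mu_j}\rangle$. This sum is the value at $h$ of the virtual character induced from $\psi$. By (H1), it equals $\langle\ch_v(h),\prod_jp_{\mu_j}\rangle$.
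\end{proof}

\subsection{The braid of a cograph}

Let $X_{l,m}\in\HH_{l+m}$ be the basis element of the permutation with one-line notation $l+1,\dots,l+m,1,\dots,l$.

\begin{definition}
For a cograph $G$, define $\beta_G\in\HH_n$ by $\beta_{K_1}=1$ and
\[
\beta_{G_1\sqcup G_2}=\beta_{G_1}\otimes\beta_{G_2},\qquad
\beta_{G_1*G_2}=(\beta_{G_1}\otimes\beta_{G_2})X_{l,m}X_{m,l},
\]
where $G_1$ has $l$ vertices and $G_2$ has $m$ vertices.
\end{definition}

\begin{proposition}\label{prop:braid}
For every cograph $G$ we have $Z_G=\ch_v(\beta_G)$.
\end{proposition}

\begin{proof}
Let $n=l+m$. Factoring the longest permutation, with lengths adding, gives
\[
\Delta_n=(\Delta_l\otimes\Delta_m)X_{l,m}=X_{l,m}(\Delta_m\otimes\Delta_l)=(\Delta_m\otimes\Delta_l)X_{m,l}.
\]
Hence $\Delta_n^2=(\Delta_l^2\otimes\Delta_m^2)X_{l,m}X_{m,l}$, and so
\[
\beta_{G_1*G_2}=(\beta_{G_1}\Delta_l^{-2}\otimes\beta_{G_2}\Delta_m^{-2})\Delta_n^2 .
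\]
By \eqref{eq:chv}, $\ch_v(\beta_G)$ satisfies the recursions of Lemma~\ref{lem:rec} for unions and joins. Both sides equal $p_1$ for a single vertex.
\end{proof}

\section{Tours}\label{sec:tours}

We now define the objects counted in Theorem~\ref{thm:main}. They are the terms that appear when Proposition~\ref{prop:trace} is applied to $\beta_G$.

\subsection{Arc words and tours}

An \emph{arc} is an ordered pair of distinct vertices. For disjoint sets of vertices $U$ and $V$, let $W(U,V)$ be the list of the arcs $(x,y)\in U\times V$ in decreasing order of $x$ and, for fixed $x$, in increasing order of $y$.

\begin{definition}
The \emph{arc word} $W(G)$ of a cograph is empty if $G=K_1$. Otherwise it is the concatenation
\[
W(G_1\sqcup G_2)=W(G_1)\,W(G_2),\qquad W(G_1*G_2)=W(G_1)\,W(G_2)\,W(V_1,V_2)\,W(V_2,V_1),
\]
where $V_i$ is the vertex set of $G_i$.
\end{definition}

Each edge of $G$ occurs in $W(G)$ exactly once in each direction. The arcs with both ends in a set $B$ form the word $W(G[B])$. By a \emph{subword} we mean any subsequence. Reading the arc $(x,y)$ as $s_{xy}$, we regard a subword as a factorization, so that it has a type and components.

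\begin{definition}\label{def:tour}
Let $a\in S_n$ and let $f=((x_1,y_1),\dots,(x_k,y_k))$ be a subword of $W(G)$. Put $a_0=a$ and $a_j=a_{j-1}s_{x_jy_j}$. The pair $(a,f)$ is a \emph{tour} of type $\mu$ and length $k$ if
\begin{enumerate}
\item[(i)] $a_{j-1}(x_j)>a_{j-1}(y_j)$ for $1\le j\le k$, and
\item[(ii)] $a\in D_\mu$ and $a_k=\gamma_\mu a$.
\end{enumerate}
The tour is \emph{transitive} if $f$ is.
\end{definition}

We think of $a_j(x)$ as the token lying on the vertex $x$ after $j$ swaps. Let $\sigma$ be the product of $f$. Condition (ii) says that $\sigma$ has type $\mu$ and that $a^{-1}(1),\dots,a^{-1}(n)$ is the list obtained by writing the cycles of $\sigma$ in weakly decreasing order of length, each with its largest element last. Thus for a subword $f$ of type $\mu$, exactly $\aut(\mu)$ permutations $a$ satisfy (ii), one for each way to order the cycles of equal length.

\begin{example}\label{ex:C4}
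Let $G=K_{2,2}$ with parts $\{1,2\}$ and $\{3,4\}$. This cograph is not quasi-threshold. Writing $xy$ for $(x,y)$, we have
\[
W(G)=(23,\,24,\,13,\,14,\,41,\,42,\,31,\,32).
\]
One transitive tour of type $\id$ and length $6$, with the $a_j$ in one-line notation, is
\[
4321\xrightarrow{24}4123\xrightarrow{13}2143\xrightarrow{41}3142\xrightarrow{42}3241\xrightarrow{31}4231\xrightarrow{32}4321 .
\]
There are eight such tours in all:
\[
\begin{array}{c|cccccc}
\text{omitted arcs}&24,42&13,31&23,14&23,32&14,41&41,32\\ \hline
a&4321\text{ or }4312&4321\text{ or }3421&4321&4231&4321&4321
\end{array}
\]
There is also one tour of type $\id$ and length $8$, with $a=4321$.
\end{example}

The following lemma is Deodhar's expansion over distinguished subexpressions \cite{Deodhar}, rewritten in terms of the strands of the braid.

\begin{lemma}\label{lem:expand}
For every $a\in S_n$,
\[
T_a\beta_G=\sum_f\xi^{|f|}\,T_{a_{|f|}},
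\]
where $f$ runs over the subwords of $W(G)$ that satisfy condition {\rm(i)} of Definition~\ref{def:tour}.
\end{lemma}

\begin{proof}
Line up the vertices in increasing order. Read all of $W(G)$, and at each arc $(x,y)$ exchange $x$ and $y$ in the line. The word $W(V_1,V_2)$ moves the block $V_1$ to the right past the block $V_2$ by adjacent exchanges, along a reduced word for $X_{|V_1|,|V_2|}$. The word $W(V_2,V_1)$ then moves $V_2$ past $V_1$ in the same way. By induction on $G$, we see that $x$ stands immediately to the left of $y$ whenever $(x,y)$ is read, that the line ends in increasing order, and that $\beta_G=T_{i_1}T_{i_2}\cdots$, where the $j$th exchange takes place in positions $i_j$ and $i_j+1$.

Suppose that the line is $\rho(1),\dots,\rho(n)$ when $(x,y)$ is read, with $\rho(i)=x$ and $\rho(i+1)=y$. The next line is $\rho'=\rho s_i=s_{xy}\rho$. For any $b\in S_n$, rule \eqref{eq:mult} says
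\[
T_{b\rho}T_i=\begin{cases}T_{b\rho'}&\text{if }b(x)<b(y),\\ T_{b\rho'}+\xi\,T_{(bs_{xy})\rho'}&\text{if }b(x)>b(y).\end{cases}
\]
So at each arc we may keep $b$, and if $b(x)>b(y)$ we may instead replace $b$ by $bs_{xy}$ and gain a factor $\xi$. Since $\rho=\id$ at the start and at the end, the lemma follows.
\end{proof}

\subsection{Counting factorizations}

We first count factorizations without requiring transitivity.

\begin{theorem}\label{thm:all}
For a cograph $G$ on $n$ vertices and $\mu\vdash n$,
\[
\sum_k\M_{\mu,k}(G)\frac{t^k}{k!}=\frac{\prod_i[\mu_i]_v}{z_\mu}\sum_{(a,f)}\xi^{|f|},
\]
where $(a,f)$ runs over all tours of $G$ of type $\mu$.
\end{theorem}

\begin{proof}
The left side is $\langle Z_G,p_\mu\rangle/z_\mu$. Apply Proposition~\ref{prop:braid}, Proposition~\ref{prop:trace} and Lemma~\ref{lem:expand} in turn.
\end{proof}

It remains to show that the two sides decompose into components in the same way.

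\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a subword $f$ of $W(G)$ of type $\mu$, choose $a$ uniformly at random among the $\aut(\mu)$ permutations satisfying (ii). Let $P(f)$ be the probability that (i) holds, and put
\[
\wt(f)=P(f)\,\xi^{|f|}\prod_i\frac{[\mu_i]_v\,p_{\mu_i}}{\mu_i}.
\]
Theorem~\ref{thm:all} says that $Z_G=\sum_f\wt(f)$.

The subwords $f$ whose components form a given set partition $\pi$ correspond bijectively to the families $(f_B)_{B\in\pi}$ in which $f_B$ is a transitive subword of $W(G[B])$. Condition (i) only compares tokens within one block $B$, so it depends only on the relative order of the values of $a$ on each block. This relative order is the one prescribed by (ii) for $f_B$ and the induced ordering of the cycles in $B$. A uniformly random ordering of the cycles of each length induces independent, uniformly random orderings in the blocks. Hence $P(f)=\prod_BP(f_B)$, and so $\wt(f)=\prod_B\wt(f_B)$.

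Let $Y_G$ be the sum of $\wt(f)$ over the transitive subwords of $W(G)$. We have shown that $Z_G=\sum_\pi\prod_{B\in\pi}Y_{G[B]}$ for all cographs. Comparing with \eqref{eq:exp}, we get $Z_G^\circ=Y_G$ by induction on $n$. The coefficient of $p_\mu$ in this identity is \eqref{eq:main}.

Since $b_{\mu,k}(G)=0$ for $k<r(\mu)$, the coefficient of $t^{r(\mu)}$ in \eqref{eq:main} gives $\N_\mu(G)=\frac{r(\mu)!}{\aut(\mu)}b_{\mu,r(\mu)}(G)$, which is (a). For (b), write the case $\mu=1^n$ of \eqref{eq:main} as
\[
\sum_k\N_{\id,k}(G)\frac{t^k}{k!}=\sum_j\frac{j!}{n!}\,b_{\id,j}(G)\cdot e^{-jt/2}\,\frac{(e^t-1)^j}{j!}.
\]
Only even $j\ge2n-2$ contribute. For these, $j!/n!$ is a multiple of $(2n-2)!/n!$. Both $e^{-jt/2}$ and $(e^t-1)^j/j!$ are exponential generating functions of integer sequences, and hence so is their product.
\end{proof}

In particular, the numbers $b_{\mu,k}(G)$ do not depend on the chosen construction of $G$.

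\begin{example}
By Example~\ref{ex:C4},
\[
\sum_k\N_{\id,k}(K_{2,2})\frac{t^k}{k!}=\frac{8\xi^6+\xi^8}{24}=240\,\frac{t^6}{6!}+5040\,\frac{t^8}{8!}+\cdots .
\]
The value $240$ agrees with the table in the appendix of \cite{LL}.
\end{example}

\section{Graphs that are not cographs}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse} and then give a converse that does hold. For any graph $G$ on $n$ vertices, define the rational number
\[
Q_\mu(G)=\frac{\N_\mu(G)}{\N_\mu(K_{1,n-1})}=\frac{\aut(\mu)}{r(\mu)!}\,\N_\mu(G).
\]
The divisibility property of Li and Liu says that $Q_{\id}(G)$ is an integer.

\subsection{Counterexamples}

For a graph $H$ on $m$ vertices, define a polynomial $R_H$ and rational numbers $c_j(H)$ by
\[
R_H(u)=\sum_{j=0}^{m-1}(m-j)\,Q_{(m-j,1^j)}(H)\frac{u^j}{j!},\qquad
\sum_jc_j(H)\frac{u^j}{j!}=\sum_\pi\prod_{B\in\pi}R_{H[B]}(u),
\]
where $\pi$ runs over the set partitions of the vertices of $H$. The next proof sorts factors by Hurwitz moves, as in \cite{LL}.

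\begin{proposition}\label{prop:cone}
For every graph $H$ on $n-1$ vertices, $Q_{\id}(H*K_1)=\sum_jc_j(H)\binom nj$.
\end{proposition}

\begin{proof}
Let $G=H*K_1$, with new vertex $n$. If $\tau$ is an edge of $H$, replace consecutive factors $(s_{in},\tau)$ by $(\tau,s_{\tau(i),n})$. This move is invertible, and it preserves the product, the generated group, and the property of being supported on $G$. So for each prescribed set of positions of the factors containing $n$, we can move these factors bijectively to the end. Therefore
\[
\frac{\N_{\id}(G)}{(2n-2)!}=\sum\frac1{|f'|!\,|f''|!},
\]
summed over the minimal transitive factorizations $f'f''$ of the identity in which $f'$ is supported on $H$ and every factor of $f''$ contains $n$.

Consider a transitive factorization $f'f''$ of the identity of this form, of any length. Let $\sigma\in S_{n-1}$ be the product of $f'$ and $\pi$ its partition of $[n-1]$ into components. Let $U\subseteq[n-1]$ be the set of vertices other than $n$ that occur in $f''$, and put $j=n-1-|U|$. Then $\sigma$ fixes the $j$ vertices outside $U$, so $U$ is a union of cycles of $\sigma$, say $c$ of them. Also $f''$ is a transitive factorization of $\sigma^{-1}$ on $U\cup\{n\}$. Transitivity of $f'f''$ means that $U$ meets every block of $\pi$, so $c\ge|\pi|$. Applying the lower bound for transitive factorizations to $f''$ and to each component of $f'$ gives
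\[
|f'|+|f''|\ge(n-1+c+j-2|\pi|)+(n-j+c-1)=2n-2+2(c-|\pi|).
\]
Thus $f'f''$ is minimal if and only if all these pieces are minimal and each block $B$ contains exactly one cycle lying in $U$.

In that case, let $j_B=|B\setminus U|$. The part of $f'$ in $B$ has type $\mu=(|B|-j_B,1^{j_B})$. It can be chosen, together with its distinguished cycle $B\cap U$, in
\[
\N_\mu(H[B])\frac{\aut(\mu)}{j_B!}=\frac{r(\mu)!\,Q_\mu(H[B])}{j_B!}
\]
ways. Shuffling these parts replaces the product of the factors $r(\mu)!$ by $|f'|!$. By Theorem~\ref{thm:IR}, there are then $\frac{|f''|!}{(n-j)!}\prod_B(|B|-j_B)$ choices of $f''$. Hence
\[
Q_{\id}(G)=\sum_\pi\sum_{(j_B)}\frac{n!}{(n-\sum_Bj_B)!}\prod_{B\in\pi}\frac{(|B|-j_B)\,Q_{(|B|-j_B,1^{j_B})}(H[B])}{j_B!},
\]
which is the stated formula.
\end{proof}

\begin{example}\label{ex:P4}
We compute $c_j(P_4)$. The element $A_{P_4}=s_1+s_2+s_3$ has eigenvalue $3$ on the module $(4)$, eigenvalues $1$ and $1\pm\sqrt2$ on $(3,1)$, and eigenvalues $\pm\sqrt3$ on $(2,2)$. Conjugating the partition negates the eigenvalues. From $\M_{\mu,k}(G)=z_\mu^{-1}\sum_\lambda\chi^\lambda(\mu)\chi^\lambda(A_G^k)$ we get
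\[
\M_{31,4}=\frac{2\cdot81-18}{3}=48,\quad
\M_{211,5}=\frac{2\cdot243+2\cdot83}{4}=163,\quad
\M_{\id,6}=\frac{2\cdot729+6\cdot199+2\cdot54}{24}=115.
\]
Among these, the factorizations that omit some $s_i$ number $10+10=20$, $3\cdot32-3=93$ and $22+22+32-3=73$, respectively. So $\N_{31}=28$, $\N_{211}=70$ and $\N_{\id}=42$. This gives $Q_{31}=Q_{211}=7/6$ and $Q_{\id}=7/5$, while $Q_{(4)}=1$.

The shorter paths are stars, for which every $Q_\mu$ equals $1$. Thus $R_{P_1}=1$ and
\[
R_{P_2}=2+u,\qquad R_{P_3}=3+2u+\tfrac12u^2,\qquad R_{P_4}=4+\tfrac72u+\tfrac76u^2+\tfrac7{30}u^3 .
\]
Since $R_H=0$ for disconnected $H$,
\[
\sum_jc_j(P_4)\frac{u^j}{j!}=1+3R_{P_2}+R_{P_2}^2+2R_{P_3}+R_{P_4}=21+\frac{29}2\,u+\frac{19}3\,\frac{u^2}{2!}+\frac75\,\frac{u^3}{3!}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $H$ have $m$ vertices. For $n>m$, add $n-1-m$ isolated vertices to $H$ and join the result with $K_1$. This gives a connected graph $G_n$ on $n$ vertices that contains $H$ as an induced subgraph. Adding isolated vertices does not change the numbers $c_j$, so $Q_{\id}(G_n)=\sum_jc_j(H)\binom nj$ by Proposition~\ref{prop:cone}.

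This is a polynomial in $n$ with rational coefficients and constant term $c_0(H)$. The edges of a spanning tree, taken in any order, multiply to a long cycle \cite{Denes}. Hence $Q_{(|B|)}(H[B])$ is the number of spanning trees of $H[B]$, and $c_0(H)$ is an integer. So $Q_{\id}(G_n)$ is an integer whenever $n$ is divisible by the denominators of all the coefficients.

For $H=P_4$, Example~\ref{ex:P4} gives
\begin{equation}\label{eq:gem}
Q_{\id}(G_n)=21+\frac{29}2\,n+\frac{19}3\binom n2+\frac75\binom n3 .
\end{equation}
In particular $Q_{\id}(G_6)=21+87+95+28=231$, and $G_6=(P_4\sqcup K_1)*K_1$ is not a cograph.
\end{proof}

\begin{remark}
Thus $\N_{\id}(G_6)=5040\cdot231=1164240$. This contradicts the report in \cite[Section 5.1]{LL} that there is no such graph on at most seven vertices. As a check, \eqref{eq:gem} gives $\N_{\id}(G_5)=336\cdot\frac{1025}{6}=57400$, which is the value in the appendix of \cite{LL}. In general, \eqref{eq:gem} is an integer exactly when $n\equiv0,6,10,12,16$ or $22\pmod{30}$.
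\end{remark}

\subsection{A characterization of cographs}

Although a single divisibility does not detect cographs, the shape of the formula in Theorem~\ref{thm:all} does.

\begin{theorem}\label{thm:char}
For a graph $G$ on $n$ vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is a cograph;
\item[(b)] for every $\mu\vdash n$, the series $\sum_k\M_{\mu,k}(G)t^k/k!$ is $\prod_i[\mu_i]_v$ times a polynomial in $\xi$;
\item[(c)] $Q_{\id}(H)$ is an integer for every induced subgraph $H$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:all} and Proposition~\ref{prop:short} show that (a) implies (b) and (c). Since $Q_{\id}(P_4)=7/5$, (c) implies (a).

It remains to deduce (a) from (b). The coefficients of $Z_G$ are entire functions of $t$. Put $t_m=2\pi\sqrt{-1}/m$. Say that $G$ has property $(*)$ if for every $m\ge2$, the polynomial $Z_G(t_m)\in\mathbb C[p_1,p_2,\dots]$ does not involve $p_m$. Condition (b) implies $(*)$, because $[m]_v$ vanishes at $t_m$. We make three observations.

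First, if $G_1\sqcup G_2$ has $(*)$, then so do $G_1$ and $G_2$. Indeed $Z_{G_i}(t_m)\ne0$, since setting every $p_k=1$ gives $e^{t_m|E(G_i)|}$. So the degrees in $p_m$ add in the product $Z_{G_1}(t_m)Z_{G_2}(t_m)$.

Second, if $G$ has $(*)$, then so does $\overline G$. By the Murnaghan--Nakayama rule, $m\,\partial s_\lambda/\partial p_m$ is a signed sum of the $s_\nu$ for which $\lambda/\nu$ is a border strip of size $m$. The contents of such a strip are $m$ consecutive integers, so $c(\lambda)-c(\nu)\equiv\binom m2\pmod m$. At $t=t_m$ we therefore have
\[
\frac{\partial}{\partial p_m}\nabla=(-1)^{m-1}\nabla\frac{\partial}{\partial p_m}.
\]
The polynomial $Z_G(-t_m)$ is the complex conjugate of $Z_G(t_m)$, so it does not involve $p_m$. By Lemma~\ref{lem:rec}, neither does $Z_{\overline G}(t_m)$.

Third, if $n\ge2$ and both $G$ and $\overline G$ are connected, then $G$ does not have $(*)$. In the notation of Theorem~\ref{thm:BZ}, the Laplacian eigenvalues of $\overline G$ are $0$ and the numbers $n-\theta_j$. Connectedness thus gives $0<\theta_j<n$ for all $j$. By that theorem, the coefficient of $p_n$ in $Z_G(t_n)$ is not zero.

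So if $G$ has $(*)$ and $n\ge2$, then $G$ or $\overline G$ is a disjoint union of two smaller graphs with $(*)$. By induction, $G$ is a cograph.
\end{proof}

\section{Floor diagrams and closed formulas}\label{sec:closed}

We now return to the setting of \cite{LL} and answer two further questions raised there.

\subsection{Floor diagrams of every genus}

Li and Liu asked whether floor diagrams with cycles count nonminimal factorizations \cite[Section 5.3]{LL}. They do. For a floor diagram $D$, let $\aut(D)$ be the product of the factorials of the multiplicities of its weighted edges.

\begin{theorem}\label{thm:floor}
For a quasi-threshold graph $G$ on $n$ vertices,
\[
\sum_k\N_{\id,k}(G)\frac{t^k}{k!}=\frac1{n!}\sum_D\frac1{\aut(D)}\binom{n}{s(1),\dots,s(n)}\prod_{e\in D}\frac{\bigl(2\sinh(w(e)t/2)\bigr)^2}{w(e)},
\]
where $D$ runs over the floor diagrams on $G$ that connect all $n$ vertices.
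\end{theorem}

Only trees contribute to the coefficient of $t^{2n-2}$, and this coefficient is the main theorem of \cite{LL}.

\begin{proof}
By Lemma~\ref{lem:rec}, $Z_{H*K_1}=EZ_H$, where $E=\nabla p_1\nabla^{-1}$. Write $\partial_k=\partial/\partial p_k$. Define $g_s$ by $\sum_sg_su^s=\exp\sum_k\xi_kp_ku^k/k$, with $g_s=0$ for $s<0$. We first derive the familiar vertex operator expression (compare \cite{LT})
\begin{equation}\label{eq:vertex}
E=\sum_\alpha\frac{g_{1+|\alpha|}}{\xi\aut(\alpha)}\prod_j\xi_{\alpha_j}\partial_{\alpha_j},
\end{equation}
where $\alpha$ runs over all partitions, including the empty one.

Work in a large number of variables $x_i$. Put $q=v^2$, and let $\Theta_i$ be the substitution $x_i\mapsto qx_i$. The operator $E$ adds a box to $\lambda$ with weight $q^c$, where $c$ is the content of the box. Applying $\sum_ix_i\Theta_i$ to the numerator of the bialternant formula for $s_\lambda$ therefore shows that
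\[
E=\sum_ix_iC_i\Theta_i,\qquad\text{where}\quad C_i=\prod_{j\ne i}\frac{x_i-q^{-1}x_j}{x_i-x_j}.
\]
Since $\Theta_ip_k=p_k+\xi_k(vx_i)^k$, Taylor's formula gives $\Theta_i=\sum_\alpha\frac{(vx_i)^{|\alpha|}}{\aut(\alpha)}\prod_j\xi_{\alpha_j}\partial_{\alpha_j}$ on symmetric functions. The partial fraction expansion of $\sum_sg_su^s=\prod_j\frac{1-v^{-1}x_ju}{1-vx_ju}$ gives $g_s=\xi v^{s-1}\sum_ix_i^sC_i$ for $s\ge1$. Together these prove \eqref{eq:vertex}.

Next we claim that
\[
Z_G=\sum_D\frac1{\aut(D)}\prod_{e\in D}\frac{\xi_{w(e)}^2}{w(e)}\prod_{i=1}^n\frac{g_{s(i)}}{\xi},
\]
summed over all floor diagrams on $G$. This holds for $K_1$, and both sides are multiplicative under disjoint union. To pass from $H$ to $H*K_1$, apply \eqref{eq:vertex} and the Leibniz rule, using $\xi_k\partial_kg_s=(\xi_k^2/k)\,g_{s-k}$. Letting $\partial_k$ act $m$ times on the factor of vertex $i$ adds $m$ edges of weight $k$ from $i$ to the new vertex, with coefficient $1/m!$. The new vertex $n$ has $s(n)=1+|\alpha|$, as required. This proves the claim.

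Each summand is a product over the components of $D$, so by \eqref{eq:exp} the connected diagrams sum to $Z_G^\circ$. Finally, the coefficient of $p_1^n$ in $\prod_i(g_{s(i)}/\xi)$ is $1/\prod_is(i)!$, because $\sum_is(i)=n$.
\end{proof}

\subsection{Closed formulas}

The formulas of Theorem~\ref{thm:closed} below were conjectured in \cite[Section 5.4]{LL}. We prove them with the help of a lemma on deleting an edge.

\begin{lemma}\label{lem:delete}
Suppose that the vertices $x$ and $y$ of $G$ are each adjacent to all other vertices, and let $e=\{x,y\}$. Let $B_j$ be the number of minimal transitive factorizations of the identity supported on $G$ with $j$ marked occurrences of $s_{xy}$. Then $\N_{\id}(G-e)=B_0-B_1+B_2$, and
\[
B_2=\frac{(2n-2)!}{2}\sum_{U,V}\frac{\N_{\id}(G[U])}{(2|U|-2)!}\cdot\frac{\N_{\id}(G[V])}{(2|V|-2)!},
\]
summed over the decompositions $[n]=U\sqcup V$ with $x\in U$ and $y\in V$.
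\end{lemma}

\begin{proof}
The transposition $s=s_{xy}$ is an automorphism of $G$. The moves $(\tau,s)\mapsto(s,s\tau s)$ thus show that $B_j$ is $\binom{2n-2}{j}$ times the number of our factorizations that begin with $j$ copies of $s$. For $j\ge3$ there are none, since deleting two copies would leave a shorter transitive factorization of the identity. Inclusion--exclusion now gives the first formula.

A factorization $(s,s,f')$ of the identity of length $2n-2$ is transitive exactly when $f'$ has two components $U\ni x$ and $V\ni y$, because $f'$ is too short to be transitive. In this case $f'$ is a shuffle of minimal transitive factorizations of the identity on $U$ and on $V$. This gives the second formula.
\end{proof}

\begin{theorem}\label{thm:closed}
For $n\ge3$,
\begin{align*}
\N_{\id}(K_n-e)&=n^{n-5}(2n-2)!\cdot\frac{(n-2)(2n-3)}2,\\
\N_{\id}(K_{1,1,n-2})&=\frac{(2n-2)!}{n!}\cdot\frac{(2n-3)!}{(n-2)!^2},\\
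\N_{\id}(K_{2,n-2})&=\frac{(2n-2)!}{n!}\cdot\left(n\binom{2n-3}{n-1}-2^{2n-3}\right).
\end{align*}
\end{theorem}

\begin{proof}
First apply Lemma~\ref{lem:delete} to $K_n$. Hurwitz's formula gives $B_0=n^{n-3}(2n-2)!$, and symmetry gives $B_1=(2n-2)B_0/\binom n2=4B_0/n$. Let $F=ue^F$ be the rooted tree series, so that $\sum_{m\ge1}m^{m-2}u^m/m!=F-F^2/2$ and $[u^n]F^k=kn^{n-k-1}/(n-k)!$ for $n\geq k$. Then
\[
\frac{2B_2}{(2n-2)!}=(n-2)!\,[u^n]\Bigl(F-\frac{F^2}2\Bigr)^2=2n^{n-3}-3(n-2)n^{n-4}+(n-2)(n-3)n^{n-5}=(n+6)n^{n-5}.
\]
The first formula follows, since $n^2-4n+(n+6)/2=(n-2)(2n-3)/2$.

Now let $G=K_{1,1,n-2}$, where $x=n-1$ and $y=n$ are adjacent to all other vertices. Put $m=n-1$ and $\kappa=(2n-2)!/n!$. In a factorization tree on $G$, each vertex $i\le n-2$ is a leaf whose edge has weight $1$, so the edge $\{x,y\}$ is present. If $j$ leaves are attached to $x$ and $s(y)=k$, then $s(x)=n-k$, and $\{x,y\}$ has weight $d=j+k-m$. Each pair $(j,k)$ with $0\le j\le n-2$, $0\le k\le n$ and $d\ge1$ arises from exactly $\binom{n-2}j$ trees. By Theorem~\ref{thm:LL} and Vandermonde's identity,
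\[
\frac{B_0}{\kappa}=\sum_{d\ge1}d\sum_{j+k=m+d}\binom{n-2}j\binom nk=\sum_{d\ge1}d\binom{2m}{m+d}=\frac m2\binom{2m}m=(n-1)\binom{2n-3}{n-1}.
\]
This is the second formula.

For the third, note that $K_{2,n-2}=G-e$. In total over all our factorizations, the factors $s_{ix}$ and $s_{iy}$ with $i\le n-2$ are equally numerous, by symmetry. So $B_1$ is the total over all of them of $l(y)-l(x)=2(k-j-1)$, in the notation of Theorem~\ref{thm:LL}. For fixed $j+k=m+d$, the means of $j$ and $k$ with respect to the weights $\binom{n-2}j\binom nk$ are $(m+d)\frac{n-2}{2m}$ and $(m+d)\frac n{2m}$. Hence the mean of $2(k-j-1)$ is $2d/m$, and
\[
\frac{B_1}{\kappa}=\frac2m\sum_{d\ge1}d^2\binom{2m}{m+d}=\frac2m\cdot m\,4^{m-1}=2^{2n-3}.
\]
The graphs $G[U]$ and $G[V]$ in Lemma~\ref{lem:delete} are stars, so
\[
\frac{B_2}{\kappa}=\frac12\sum_j\binom{n-2}j\binom n{j+1}=\binom{2n-3}{n-1}.
\]
The third formula is now $B_0-B_1+B_2$.
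\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with one limitation of Theorem~\ref{thm:main} and two questions that it leaves open.

\subsection{Individual permutations}
Theorem~\ref{thm:main}(a) counts the factorizations of all permutations of a given cycle type together, and this cannot be avoided. Take $G=K_{1,1,2}$ in the proof of Theorem~\ref{thm:closed}, so that $B_0=900$ and $B_1=960$. Then $160$ of the minimal transitive factorizations of the identity begin with $s_{34}$, and by symmetry $(900-160)/4=185$ begin with $s_{13}$. So $s_{13}$ has $185$ minimal transitive factorizations supported on $G$. This is not a multiple of the corresponding number for the star, which is $10$.

\subsection{A bijective proof}
Our proof of Theorem~\ref{thm:main} is algebraic. We do not have a bijection explaining part (a), nor one between tours and weighted factorization trees in the quasi-threshold case.

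\subsection{Other converses}
Condition (b) of Theorem~\ref{thm:char} involves all factorizations and all cycle types. We do not know whether a connected graph must be a cograph as soon as the single series $\sum_k\N_{\id,k}(G)t^k/k!$ is a polynomial in $2\sinh(t/2)$. The analogous condition on the numbers $\M_{\id,k}(G)$ says that $A_G$ has integer spectrum, and the graphs with that property are the subject of a conjecture in \cite{AAE}.

\end{document}
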